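\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\F}{{\bf F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ex}{ex}

\title[Degrees in the second main theorem]{Degrees in the second main theorem for an arbitrary finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $G$ act linearly on $S=\F[V]$, where $\F$ is any field. We prove that, over any graded algebra $B$ mapping to $S^G$, every multidegree of $\Tor_i^B(S^G,\F)$ is bounded by a multidegree of $\Tor_j^B(S,\F)$ for some $j\le i$. Thus these degree bounds pass from $S$ to $S^G$ even when there is no Reynolds operator. In particular, the bounds of Derksen and of Chardin and Symonds hold in the modular case: if $\tau$ is the top degree of the coinvariants, then the relations of $S^G$ are generated in degrees at most $2\tau+2$, and the $i$-th syzygies in degrees at most $(i+1)\tau+2i$.

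We deduce that the vector invariants of every finite group have a presentation with the degree pattern found by Campbell and Wehlau for $C_2$. There is an integer $c=c(G,V)$ such that, up to a total excess independent of the number of vectors, the generators and the linear relations have degree at most $c$ in each vector, and the quadratic relations have degree at most $2c$. For this presentation, $c$ is optimal for every $G$ and $V$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a vector space of dimension $n$ over a field $\F$ of characteristic $p\ge0$, and let $G$ be a finite subgroup of $\GL(V)$. Let $P$ be a Sylow $p$-subgroup of $G$, with $P=1$ if $p=0$. Put $S=\F[V]$ and $R=S^G$. A minimal set of homogeneous generators of $R$ gives a surjection $\pi\colon Q\to R$ from a polynomial ring. In the language of Weyl \cite{Weyl}, a \emph{first main theorem} describes the generators, and a \emph{second main theorem} describes $\ker(\pi)$, for all the representations $m\,V=V^{\oplus m}$ at once.

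In the modular case, when $P\ne1$, few such theorems are known. For the two-dimensional indecomposable representation $V_2$ of $C_p$, the first main theorem is due to Richman \cite{Ri90} when $p=2$ and to Campbell and Hughes \cite{CH} in general. Campbell and Wehlau \cite{CW} proved the second main theorem when $p=2$. There the generators are linear forms $x_j$, quadratic norms $N_j$, and transfers $\tr(y^A)$ with $A\in\{0,1\}^m$. The relations that are linear in the transfers have multidegree in $\{0,1\}^m$, and those that are quadratic in the transfers have multidegree in $\{0,1,2\}^m$. Our aim is to control the degrees of the relations, and of all higher syzygies, for every finite group, and to show that this pattern is general.

Let $\h=R_+S$ be the Hilbert ideal and $\tau$ the top degree of the coinvariants $S/\h$. If $P=1$, then $R$ is generated in degrees at most $\tau+1\le|G|$, by Noether, Fleischmann \cite{Fl00} and Fogarty \cite{Fo}. Under the same hypothesis Derksen \cite{De} bounded the relations by $2\tau+2$, and Chardin and Symonds \cite{CS} bounded the $i$-th syzygies by $(i+1)\tau+2i$. These bounds are proved for $S$ and then transferred to its direct summand $R$. In the modular case $R$ is usually not a summand of $S$, and need not be Cohen--Macaulay.

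The general modular result is that of Symonds \cite{Sy11,Sy13}. It gives bounds in terms of $\sum(d_a-1)$, where the $d_a$ are the degrees of a homogeneous system of parameters, and in particular the bound $2n(|G|-1)$ for the relations. We always have $\tau\le\sum(d_a-1)$, and $\tau$ can be far smaller, because it takes account of all the invariants. For this reason $\tau$ has been used to bound generators in special cases: for $C_p$ by Fleischmann, Sezer, Shank and Woodcock \cite{FSSW} and by Elmer and Sezer \cite{ES}, and for certain representations of elementary abelian groups by Elmer \cite{El}. For a general group, $\tau$ is easily seen to bound the indecomposable transfers in the modular case \cite{KS}, but the transfers do not generate $R$.

We show that no splitting is needed. For every graded algebra $B$ mapping to $R$,
\begin{equation}\label{intro}
 \operatorname{topdeg}\Tor_i^B(R,\F)\ \le\ \max_{j\le i}\ \operatorname{topdeg}\Tor_j^B(S,\F)\,.
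\end{equation}
This is a special case of Theorem~\ref{comparison}, which applies to multidegrees and to all modules of covariants. When $B$ is generated by a system of parameters, \eqref{intro} is essentially Symonds' theorem. Taking $B=Q$, we obtain the bounds of Derksen and of Chardin and Symonds for all finite groups (Theorem~\ref{syzygies}). Numerically, the relations are generated in degrees at most
\[
 2|G|+2(r-1)(|P|-1)\,,\qquad r=n-\dim(V^*)^P\,.
\]
This is Derksen's bound when $P=1$, and it improves on $2n(|G|-1)$ in the modular case. For the ring of \cite{CW}, where $n=2m$, these two numerical bounds are $2m+2$ and $4m$, and the true value is $2m$.

In the last section we turn to vector invariants. Richman \cite{Ri96} showed that in the modular case their generators have unbounded degree. We attach to $(G,V)$ an integer $c$, which is zero exactly when $P=1$, and prove that the multidegree $(e_1,\dots,e_m)$ of a minimal $i$-th syzygy of $\F[m\,V]^G$ satisfies
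\[
 \sum_{j=1}^m\max\bigl(0,\ e_j-(i+1)c\bigr)\le C_i
\]
with $C_i$ independent of $m$. We also prove that over the invariants of a suitable bounded degree, the module generators and each module of syzygies have top degree exactly $cm+O(1)$ (Theorem~\ref{shape}). So \eqref{intro} is sharp, up to an additive constant, for the vector invariants of every modular representation. For $\GL_n(\F_q)$ and $\operatorname{SL}_n(\F_q)$ we find $c=\sum_{a=1}^{n-1}(q^a-1)$. Our results concern degrees; we do not list the relations individually.

\section{Preliminaries}

In this section we introduce a class of $R$-modules which inherit the degree bounds of $S$.

\subsection{Notation}
We fix a decomposition of $V$ as a direct sum of $m\ge1$ submodules. This makes $S$ and $R$ into $\Z^m$-graded rings, and $m=1$ gives the usual grading. Modules and maps are graded unless we say otherwise. We order $\Z^m$ componentwise and write $|e|=\sum e_j$ for the total degree. A \emph{degree} of a graded vector space $X$ is an $e\in\Z^m$ with $X_e\ne0$. The shift $X(a)$ is defined by $X(a)_e=X_{a+e}$, so it lowers degrees when $a\ge0$.

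If $B$ is a polynomial ring whose variables map to homogeneous invariants of positive degree, then $\Tor^B_i(X,\F)$ is the Koszul homology of those invariants on $X$. We write $t_i^B(X)$ for its largest total degree. Thus $t_1^Q(R)$ is the largest total degree of a minimal relation.

The letter $M$ always denotes a finite dimensional $\F G$-module, placed in degree zero. Its \emph{module of covariants} is the finitely generated $R$-module
\[
 L(M)=(S\otimes M)^G\,.
\]
In particular $L(\F)=R$. We write $\tr_H^G$ for the relative transfer.

A \emph{test complex} is a chain complex $F$ of flat graded $R$-modules with $F_j=0$ for $j\ll0$. For an $R$-module $X$ put
\[
 D_i(F,X)=\bigcup_{j\le i}\{e\in\Z^m\mid e\le e'\text{ for some degree $e'$ of }H_j(F\otimes_RX)\}\,.
\]
We call $X$ \emph{dominated} if $D_i(F,X)\subseteq D_i(F,S)$ for every test complex $F$ and every $i\in\Z$. For an exact sequence $0\to X'\to X\to X''\to0$, the long exact homology sequence gives
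\begin{equation}\label{les}
\begin{aligned}
 D_i(F,X)&\subseteq D_i(F,X')\cup D_i(F,X'')\,,\\
 D_i(F,X'')&\subseteq D_i(F,X)\cup D_{i-1}(F,X')\,.
\end{aligned}
\end{equation}

\begin{lemma}\label{closure}
\begin{enumerate}
\item[(a)] The dominated modules are closed under extensions, direct summands, cokernels of injective maps, and shifts $X\mapsto X(a)$ with $a\ge0$.
\item[(b)] If $H$ is a subgroup of $G$, a dominated $S^H$-module is dominated as an $R$-module.
\item[(c)] Let $x_1,\dots,x_u$ be linearly independent homogeneous linear forms. Then $\bigl(S/(x_1,\dots,x_u)\bigr)(a)$ is dominated for all $a\ge\deg(x_1\cdots x_u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definition and \eqref{les}. For (b), if $F$ is a test complex over $R$, then $F\otimes_RS^H$ is a test complex over $S^H$, and $(F\otimes_RS^H)\otimes_{S^H}X=F\otimes_RX$. In (c), the Koszul complex is a finite resolution of the given module by finite sums of modules $S(a')$ with $a'\ge0$. Break it into short exact sequences and apply (a), starting from the left.
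\end{proof}

\section{A comparison theorem}

We prove here that every module of covariants is dominated. Until Theorem~\ref{comparison} we assume that $\F$ is algebraically closed and that $G$ is a nontrivial $p$-group, of order $d$.

Let $H$ run over the maximal subgroups of $G$. Put $M^\sharp=\bigoplus_H\F[G/H]\otimes M$, and let $M^\flat$ be the kernel of the map $M^\sharp\to M$ given by the augmentations. Then $L(M^\sharp)=\bigoplus_H(S\otimes M)^H$, and the induced map to $L(M)$ is the sum of the transfers. Its cokernel is the \emph{Brauer quotient} $\Br(M)$. So we have an exact sequence
\begin{equation}\label{four}
 0\to L(M^\flat)\to L(M^\sharp)\to L(M)\to\Br(M)\to0\,.
\end{equation}
Let $W=V^G$, let $\p$ be the kernel of the restriction $R\to\F[W]$, and put $A=R/\p\subseteq\F[W]$.

The calculation of the radical in the next lemma is standard. The Cohen--Macaulay property of quotients of this kind was studied by Fleischmann \cite{Fl99} and Totaro \cite{To}, and the use of translations is in the spirit of Duflot's argument in group cohomology \cite{Du}.

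\begin{lemma}\label{free}
The zero set of $\p$ in $V$ is $W$. The $A$-module $\F[W]$ is graded free of finite rank, and $\Br(M)$ has a finite filtration whose quotients are graded free $A$-modules of finite rank.
\end{lemma}

\begin{proof}
The ideal $J=\sum_H\tr_H^G(S^H)$ annihilates $\Br(M)$, since $\tr_H^G(f)\,z=\tr_H^G(fz)$ for $z\in L(M)$. It vanishes on $W$ because $[G:H]=p$. If $v\notin W$, choose a maximal subgroup $H$ containing the stabilizer of $v$. Take a polynomial equal to $1$ on $Hv$ and to $0$ on the rest of $Gv$, and let $f$ be the product of its $H$-translates. Then $\tr_H^G(f)(v)=1$. So the zero set of $J$ is $W$, and $\sqrt J=\p$. Hence the submodules $\p^s\Br(M)$ form a finite filtration of $\Br(M)$.

The additive group $W$ acts on $S$ by the inhomogeneous automorphisms $f(v)\mapsto f(v+w)$, and these commute with $G$. It therefore acts on $R$, preserving $\p$, and it acts semilinearly on $\Br(M)$. Let $E$ be $\F[W]$ or one of the quotients $\p^s\Br(M)/\p^{s+1}\Br(M)$. Then $E$ is a finitely generated $A$-module with a semilinear action of $W$. Since $A$ is a finitely generated domain, $E$ is free at some maximal ideal. Since $A\subseteq\F[W]$ is a finite extension, $W$ permutes the maximal ideals of $A$ transitively. So $E$ is projective, and being graded it is graded free.
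\end{proof}

Choose a homogeneous basis $x_1,\dots,x_u,y_1,\dots,y_v$ of $V^*$ in which the $x_a$ span the linear forms vanishing on $W$. Then $u\ge1$, and $gy_a-y_a$ lies in the span of $x_1,\dots,x_u$ for each $g\in G$. Put
\[
 \xi=\deg(x_1\cdots x_u)\,,\qquad \eta=(d-1)\deg(y_1\cdots y_v)\,,\qquad N_a=\prod_{g\in G}gy_a\,.
\]
For an $R$-module $X$ write $\overline X=X/(N_1,\dots,N_v)X$.

Each $N_a$ is a monic polynomial of degree $d$ in $y_a$ over $\F[x]$. Let $T$ be the $\F[x]$-span of the monomials in the $y_a$ with all exponents less than $d$. Then $T$ is $G$-stable, and division by the norms gives $S=\F[N_1,\dots,N_v]\otimes T$. Consequently
\[
 L(M)=\F[N_1,\dots,N_v]\otimes(T\otimes M)^G\,,
\]
naturally in $M$. It follows that $N_1,\dots,N_v$ is a regular sequence on $L(M)$, that $\overline{L(M)}$ embeds in $\overline S\otimes M$, and that
\begin{equation}\label{fourbar}
 0\to\overline{L(M^\flat)}\to\overline{L(M^\sharp)}\to\overline{L(M)}\to\overline{\Br(M)}\to0
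\end{equation}
is exact. The following is a multigraded version of the \v Cech complex argument of Symonds \cite{Sy13}.

\begin{lemma}\label{cech}
Suppose that $L(M^\sharp)$ is dominated for every $M$. Then every degree $e$ of $\overline{\Br(M)}$ satisfies $e\le\eta-\xi$.
\end{lemma}

\begin{proof}
Let $F$ be the tensor product of the Koszul complex on $N_1,\dots,N_v$ with the extended \v Cech complex on homogeneous generators of $\p$. This is a test complex. If the $N_a$ form a regular sequence on $X$, then $H_{-j}(F\otimes_RX)$ is the local cohomology $H^j_\p(\overline X)$.

The radical of $\p S$ is $(x_1,\dots,x_u)$, and $\overline S$ is a free $\F[x]$-module with a basis in degrees at most $\eta$. So $H^j_\p(\overline S)$ is zero for $j\ne u$, and all degrees of $H^u_\p(\overline S)$ are at most $\eta-\xi$. Fix $e\not\le\eta-\xi$ and write
\[
 h^j(M)=H^j_\p\bigl(\overline{L(M)}\bigr)_e\,.
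\]
By hypothesis, $h^j(M^\sharp)=0$ for all $j$ and $M$. Also $h^0(M)=0$, because $\overline{L(M)}\subseteq\overline S\otimes M$ and $u\ge1$.

Let $I$ be the image of the middle map in \eqref{fourbar}. Then
\[
 H^j_\p(I)_e\cong h^{j+1}(M^\flat)\quad\text{for all }j\,.
\]
A power of $\p$ annihilates $\overline{\Br(M)}$, so $H^j_\p(I)_e\to h^j(M)$ is onto for $j\ge1$. The \v Cech complex is bounded, so $h^j(M)=0$ for all $M$ when $j$ is large. By descending induction, $h^j(M)=0$ for all $M$ and all $j\ge1$. Now both outer terms of the exact sequence
\[
 h^0(M)\to\overline{\Br(M)}_e\to H^1_\p(I)_e\cong h^2(M^\flat)
\]
are zero.
\end{proof}

The saving of $\xi$ in this lemma is exactly the shift required by Lemma~\ref{closure}(c). This is what allows us to pass from a system of parameters to an arbitrary test complex.

\begin{proposition}\label{brauer}
Suppose that $L(M^\sharp)$ is dominated for every $M$. Then $\Br(M)$ is dominated for every $M$.
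\end{proposition}

\begin{proof}
The restriction of $N_a$ to $W$ is $y_a^d$. So $\eta$ is a degree of $\overline{\F[W]}$. As $\F[W]$ is free over $A$, we can write $\eta=s+s'$, where $A(-s)$ is a summand of $\F[W]$ and $s'$ is a degree of $\overline A$.

The higher Koszul homology of $N_1,\dots,N_v$ vanishes on $\F[W]$, hence on its summand $A(-s)$, and hence on every quotient $E$ of the filtration in Lemma~\ref{free}. Therefore $\overline{\Br(M)}$ has a filtration with quotients $\overline E$. Let $A(-a)$ be a summand of such an $E$. Then $a+s'$ is a degree of $\overline{\Br(M)}$, and Lemma~\ref{cech} gives $a+s'\le s+s'-\xi$. That is,
\[
 s-a\ge\xi\,.
\]
So $\F[W](s-a)$ is dominated by Lemma~\ref{closure}(c), and so is its summand $A(-a)$. The module $\Br(M)$ is an iterated extension of such modules.
\end{proof}

\begin{theorem}[A comparison theorem]\label{comparison}
Let $G$ be any finite subgroup of $\GL(V)$, over any field. Then $L(M)$ is dominated for every $M$.

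In particular, let $B\to R$ be a homomorphism of graded commutative algebras and let $Y$ be a graded $B$-module. For each degree $e$ of $\Tor_i^B(L(M),Y)$ there are $j\le i$ and a degree $e'$ of $\Tor_j^B(S,Y)$ with $e\le e'$.
\end{theorem}

\begin{proof}
Invariants and homology commute with extension of the field, so we may take $\F$ algebraically closed. The map $[G:P]^{-1}\tr_P^G$ makes $L(M)$ a summand of the $R$-module $(S\otimes M)^P$. By Lemma~\ref{closure} we may therefore assume that $G=P$.

We use induction on $|G|$. If $G=1$, then $L(M)$ is a sum of copies of $S$. Otherwise every $L(M^\sharp)$ is dominated, by induction and Lemma~\ref{closure}(b). So every $\Br(M)$ is dominated, by Proposition~\ref{brauer}. Let $F$ be a test complex. Applying \eqref{les} to the two halves of \eqref{four} gives
\begin{align*}
 D_i(F,L(M))&\subseteq D_i(F,\Br(M))\cup D_i(F,L(M^\sharp))\cup D_{i-1}(F,L(M^\flat))\\
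 &\subseteq D_i(F,S)\cup D_{i-1}(F,L(M^\flat))\,.
\end{align*}
For $i\ll0$ these sets are empty for all $M$. Induction on $i$, for all $M$ simultaneously, now gives $D_i(F,L(M))\subseteq D_i(F,S)$.

For the last assertion, let $F$ be a free resolution of $Y$ over $B$, tensored with $R$.
\end{proof}

\begin{remark}
Since $M$ is arbitrary, the theorem also turns exactness into split exactness. Suppose that the $F_j$ are free of finite rank and that $e\notin D_i(F,S)$. Let $X=(F\otimes_RS)_e$, a complex of finite dimensional $\F G$-modules. Then $\operatorname{Hom}_G(M,X)$ is exact in positions $j\le i$ for every $M$. Taking for $M$ the module $Z_j$ of cycles shows that $X_{j+1}\to Z_j$ is a split surjection of $\F G$-modules for $j\le i$.
\end{remark}

\section{Relations and higher syzygies}

In this section we use the total degree and write $\m=S_+$. By Theorem~\ref{comparison} it remains to estimate Koszul homology in $S$. The first lemma is due to Bruns, Conca and R\"omer \cite{BCR}; see also \cite{CS}. We include the short proof because our generators of $\h$ are redundant.

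\begin{lemma}\label{koszul}
Let $K$ be the Koszul complex over $S$ on homogeneous generators of $\h$ of degrees at most $\tau+1$. Then $H_i(K)$ vanishes in degrees greater than $(i+1)\tau+2i$.
\end{lemma}

\begin{proof}
Let $Z_i$ and $Z_i'$ be the modules of cycles and of boundaries. We show by induction that the Castelnuovo--Mumford regularity satisfies $\reg Z_i\le i(\tau+2)$. This holds for $Z_0=S$. If it holds for $i$, then $H_i(K)$ is an $S/\h$-module generated in degrees at most $i(\tau+2)$. So it vanishes above $i(\tau+2)+\tau$, as asserted. It follows that $\reg Z_i'\le i(\tau+2)+\tau+1$. Since $\reg K_{i+1}\le(i+1)(\tau+1)$, the sequence $0\to Z_{i+1}\to K_{i+1}\to Z_i'\to0$ gives $\reg Z_{i+1}\le(i+1)(\tau+2)$.
\end{proof}

The next lemma uses a version for cosets of the identity behind Fogarty's theorem, in the form given to it by Benson; see \cite[Lemma 3.8.1]{DK}.

\begin{lemma}\label{sylow}
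Let $\mathfrak a\subseteq S^P_+S$ be an ideal which is generated in degrees at most $b$ and contains $\m^s$. Then $\tau+1\le s+([G:P]-1)b$.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_t$ represent $G/P$ and let $f_1,\dots,f_t\in S^P_+$. Then
\[
 0=\sum_{j=1}^t\prod_{i=1}^t(g_jf_i-g_if_i)
  =\sum_{I\subseteq\{1,\dots,t\}}(-1)^{t-|I|}\tr_P^G\Bigl(\prod_{i\in I}f_i\Bigr)\prod_{i\notin I}g_if_i\,.
\]
The term with $I=\emptyset$ is $\pm t\prod g_if_i$, the other terms lie in $\h$, and $t$ is invertible in $\F$. Hence $\prod_i g_i\mathfrak a\subseteq\h$. Each $g_i\mathfrak a$ contains $\m^s$ and is generated in degrees at most $b$. So $\m^{k+b}\subseteq(g_i\mathfrak a)\m^k$ for $k\ge s$, and therefore $\m^{s+(t-1)b}\subseteq\h$.
\end{proof}

\begin{theorem}\label{syzygies}
Let $G$ be any finite subgroup of $\GL(V)$, over any field. Put $r=n-\dim(V^*)^P$ and $\Delta=|G|+(r-1)(|P|-1)$. Then $R$ is generated in degrees at most $\tau+1\le\Delta$, and for all $M$ and all $i\ge0$,
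\[
 t_i^Q(L(M))\ \le\ (i+1)\tau+2i\ \le\ (i+1)\Delta+i-1\,.
\]
In particular, $\ker(\pi)$ is generated in degrees at most $2\tau+2\le2\Delta$.
\end{theorem}

\begin{proof}
Since $\h$ contains $S_{\tau+1}$, it is generated by the invariants of positive degree at most $\tau+1$. Let $B$ be the algebra they generate. By Theorem~\ref{comparison} with $i=0$, the quotient $R/B_+R$ vanishes in degrees above $\tau$. Hence every invariant of degree greater than $\tau+1$ lies in $R_+^2$. Lemma~\ref{koszul} now applies to the minimal generators of $R$, and gives $t_j^Q(S)\le(j+1)\tau+2j$ for all $j$. Theorem~\ref{comparison}, applied to $Q$, gives the same bounds for $L(M)$.

It remains to show that $\tau+1\le\Delta$. Extend a basis of $(V^*)^P$ to a basis of $V^*$ in which $P$ is unitriangular. Let $\mathfrak a$ be generated by $(V^*)^P$ and the products $\prod_{g\in P}gz$, where $z$ runs over the $r$ added basis elements. These generators form a system of parameters. So Lemma~\ref{sylow} applies with $b=|P|$ and $s=r(|P|-1)+1$.
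\end{proof}

\begin{remark}
The bound $2\tau+2=2\Delta$ is attained by nontrivial groups of scalars when $n\ge2$. Knowledge of $\h$ can give more. For the ring of \cite{CW}, the ideal $\h$ is generated by the regular sequence $x_1,N_1,\dots,x_m,N_m$. The multigraded form of Theorem~\ref{comparison} then puts all syzygies over these parameters in degrees at most $(1,\dots,1)$. It puts the $i$-th syzygies over $Q$ in degrees at most $(i+1,\dots,i+1)$. For $i=1$ and $m\ge3$, both degrees are attained by relations in \cite{CW}.
\end{remark}

\section{Vector invariants and the shape of the second main theorem}

We now fix $G\ne1$ and $V$, and let $m$ vary. Put $S_m=\F[m\,V]$ and $R_m=S_m^G$, graded by the degrees in the $m$ vectors. Let $\h_m$ be the Hilbert ideal, $\tau_m$ the top total degree of $S_m/\h_m$, and $\beta_m$ the largest total degree of a minimal generator of $R_m$. We may assume that $\F$ is infinite. For an integer $a\ge0$ define the \emph{excess} of $e\in\Z^m$ over $a$ by
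\[
 \ex_a(e)=\sum_{j=1}^m\max(0,e_j-a)\,.
\]
This is a monotone function of $e$, and
\begin{equation}\label{excess}
 \ex_{a+a'}(e+e')\le\ex_a(e)+\ex_{a'}(e')\,,\qquad |e|\le am+\ex_a(e)\,.
\end{equation}
Let $c=c(G,V)$ be the largest integer such that $(c,\dots,c)$ is a degree of $S_m/\h_m$ for every $m$. Thus $0\le c\le\tau_1$.

\begin{lemma}\label{slope}
There is a constant $C$ such that $\ex_c(e)\le C$ for every $m$ and every degree $e$ of $S_m/\h_m$. In particular $cm\le\tau_m\le cm+C$.
\end{lemma}

\begin{proof}
For some $k$, every monomial of degree $(c+1,\dots,c+1)$ in $k$ vectors lies in $\h_k$. So a monomial outside $\h_m$ has degree greater than $c$ in fewer than $k$ of the vectors. Likewise it has degree at most $\tau_1$ in each vector. Take $C=k\tau_1$.
\end{proof}

We use the following theorem of Cohen \cite{Co}; see also \cite{HS}. For each $k$, the ideals of $\F[z_{aj}\mid1\le a\le k,\ j\ge1]$ that are stable under all permutations of the index $j$ satisfy the ascending chain condition. For a given $b$, let $E_m$ be the span of the homogeneous elements of $R_m$ of total degree between $1$ and $b$.

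\begin{lemma}\label{uniform}
If $b$ is sufficiently large, then $E_m$ generates $\h_m$ for every $m$. For such a $b$ and each $i$, the excess $\ex_c$ is bounded on the degrees of the Koszul homology $H_i(S_m\otimes\Lambda^\bullet E_m)$, independently of $m$.
\end{lemma}

\begin{proof}
Let $S_\infty=\bigcup S_m$ and $E_\infty=\bigcup E_m$. By Cohen's theorem the ideals $E_\infty S_\infty$ are constant for large $b$, and so contain all invariants of positive degree. Setting all but the first $m$ vectors to zero is a $G$-equivariant retraction $S_\infty\to S_m$. Applying it gives the first assertion.

Next, a permutation-stable $S_\infty$-submodule of $S_\infty\otimes(S_\infty^{\otimes i})_a$, where $a$ is a total degree, can be recovered from the ideal it generates in $S_\infty^{\otimes(i+1)}$: take the part of degree $a$ in the last $i$ factors. So these submodules satisfy the ascending chain condition. Antisymmetrization embeds $S_\infty\otimes\Lambda^iE_\infty$ in a finite direct sum of such modules. Hence its submodule of Koszul cycles is generated in total degrees at most some $k_i$.

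The retraction extends to the Koszul complexes. So the cycles of $S_m\otimes\Lambda^iE_m$ are also generated in total degrees at most $k_i$. The homology is annihilated by $\h_m$. By Lemma~\ref{slope} and \eqref{excess}, its degrees have $\ex_c\le C+k_i$.
\end{proof}

The next two lemmas provide lower bounds.

\begin{lemma}\label{order}
For $m\ge2$ there is a homogeneous element of $R_m$, of total degree at least $\tau_{m-1}$, which does not lie in $(R_m)_+^{|G|}$.
\end{lemma}

\begin{proof}
Write $S_m=S_{m-1}\otimes\F[V]$, and let $\rho$ be the projection onto the free $\F[V]$-module $(S_{m-1}/\h_{m-1})\otimes\F[V]$. Every term of an element of $\rho((R_m)_+)$ has positive degree in the last vector. So every term of an element of $\rho((R_m)_+^{|G|})$ has degree at least $|G|$ in that vector.

Choose a homogeneous $h\in S_{m-1}\setminus\h_{m-1}$ of total degree $\tau_{m-1}$, and a linear form $\ell$ in the last vector with trivial stabilizer. Put
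\[
 f_s=\sum_{g\in G}(gh)(g\ell)^s\,,\qquad 0\le s<|G|\,.
\]
If all the $\rho(f_s)$ were zero, the Vandermonde determinant of the distinct forms $g\ell$ would annihilate $\rho(h)\ne0$, which is impossible. So some $\rho(f_s)$ is nonzero. It has degree $s<|G|$ in the last vector, and therefore $f_s\notin(R_m)_+^{|G|}$.
\end{proof}

\begin{lemma}\label{lower}
Let $B'\subseteq B=B'[u_1,\dots,u_i]$ be positively graded polynomial rings. If the graded $B$-module $X$ is finitely generated over $B'$, then
\[
 t_i^B(X)\ge t_0^{B'}(X)+\sum_{a=1}^i|\deg u_a|\,.
\]
\end{lemma}

\begin{proof}
Reduce the minimal free resolution of $X$ over $B$ modulo $B'_+$. We obtain a complex $F$ of free modules over $U=\F[u_1,\dots,u_i]$, whose homology $\Tor^{B'}_\bullet(X,\F)$ has finite length. Tensor $F$ with the extended \v Cech complex of $u_1,\dots,u_i$. Both spectral sequences degenerate and give
\[
 X/B'_+X=H_0(F)\cong H_i\bigl(H^i_{U_+}(F)\bigr)\,.
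\]
The right side is a subquotient of $H^i_{U_+}(F_i)$, whose top total degree is $t_i^B(X)-\sum|\deg u_a|$.
\end{proof}

Fix $b\ge\beta_2$ as in Lemma~\ref{uniform}. Let $Q_m$ be the polynomial ring on a minimal set of multihomogeneous generators of $R_m$, and let $B_m\subseteq Q_m$ be the polynomial ring on those of total degree at most $b$.

\begin{theorem}[The shape of the second main theorem]\label{shape}
For each $i\ge0$ there is a constant $C_i$, independent of $m$, with the following properties.
\begin{enumerate}
\item[(a)] Every degree $e$ of $\Tor_i^{B_m}(R_m,\F)$ satisfies $\ex_c(e)\le C_i$.
\item[(b)] Every degree $e$ of $\Tor_i^{Q_m}(R_m,\F)$ satisfies $\ex_{(i+1)c}(e)\le C_i$.
\item[(c)] For all large $m$,
\[
 cm-C_i\ \le\ t_i^{B_m}(R_m)\ \le\ cm+C_i\,.
\]
\item[(d)] If $i\ge1$ and $c>0$, then for all large $m$,
\[
 (i+1)\beta_{m-i}\ \le\ t_i^{Q_m}(R_m)\ \le\ cm+i\beta_m+C_i\,.
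\]
\end{enumerate}
\end{theorem}

\begin{proof}
We enlarge the constants as we go.

(a) The space $E_m$ has a homogeneous basis consisting of the generators of $B_m$ and of elements of the ideal they generate. So $\Tor_j^{B_m}(S_m,\F)$ is a summand of $H_j(S_m\otimes\Lambda^\bullet E_m)$. Now apply Lemma~\ref{uniform} and Theorem~\ref{comparison}.

(b) Let $Y$ be the span of the minimal generators of total degree greater than $b$. It embeds in $\Tor_0^{B_m}(R_m,\F)$, so $\ex_c$ is bounded on its degrees by (a). Filter the Koszul complex of $Q_m$ by the exterior degree in $Y$. This shows that every degree of $\Tor_i^{Q_m}(R_m,\F)$ is a degree of
\[
 \Tor_j^{B_m}(R_m,\F)\otimes\Lambda^{i-j}Y
\]
for some $j\le i$. Together with (a) and \eqref{excess}, this proves (b) and the upper bound in (d).

(c) The upper bound follows from (a). A homogeneous invariant of total degree greater than $t_0^{B_m}(R_m)+(|G|-1)b$ lies in $(B_m)_+^{|G|}R_m$. So Lemmas~\ref{order} and~\ref{slope} give
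\begin{equation}\label{gens}
 t_0^{B_m}(R_m)\ge c(m-1)-(|G|-1)b\,.
\end{equation}
Since $G\ne1$, Galois theory shows that $R_2\ne\F[2\,V]^{G\times G}=R_1\otimes R_1$. As $b\ge\beta_2$, at least $\binom m2$ generators of $B_m$ involve exactly two vectors. For large $m$, omit $i$ of these to obtain $B'$. The generators involving a single vector remain, so $R_m$ is finite over $B'$. Lemma~\ref{lower} gives $t_i^{B_m}(R_m)\ge t_0^{B'}(R_m)\ge t_0^{B_m}(R_m)$.

(d) The proof of \eqref{gens}, with $Q_m$ in place of $B_m$, gives $(|G|-1)\beta_m\ge c(m-1)$. So $\beta_{m-i}>\beta_1$ for large $m$, and a generator of $R_{m-i}$ of top degree involves at least two vectors. By permuting the vectors we see that $Q_m$ has at least $i$ generators of total degree $\beta_{m-i}$, none involving only one vector. Omit $i$ of them to obtain $B'$. Then $R_m$ is finite over $B'$, and $t_0^{B'}(R_m)\ge\beta_{m-i}$ by minimality of the generators. Apply Lemma~\ref{lower}.
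\end{proof}

\begin{remark}
Let $1,w_1,\dots,w_s$ minimally generate $R_m$ as a $B_m$-module. As in \cite[\S3.6]{DK}, the algebra $R_m$ is presented over $B_m$ by the linear relations among these elements, together with quadratic relations expressing each $w_aw_{a'}$ linearly. By (a), the $w_a$ and the minimal linear relations have bounded excess over $c$, and the quadratic relations have bounded excess over $2c$. By (c), their top degrees are $cm+O(1)$, $cm+O(1)$ and $2cm+O(1)$. For $C_2$ acting on $V_2$ we have $c=1$, which is the pattern of \cite{CW}.

This presentation need not be minimal as a presentation of an algebra. For the minimal one, (d) gives $t_i^{Q_m}(R_m)=(i+1)cm+O(1)$ for each $i\ge1$ whenever $c>0$ and $\beta_m=cm+O(1)$. This applies to $C_p$ acting on $V_2$, by \cite{Ri90,CH} and the next proposition. So the factor $i+1$ in (b) and in Theorem~\ref{syzygies} cannot be lowered in any positive characteristic.
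\end{remark}

We finish by computing $c$ for the finite general and special linear groups. Let $U_n(\F_q)$ be the group of unitriangular matrices.

\begin{proposition}
We have $c(G,V)=c(P,V)$, and this integer is zero if and only if $P=1$. If $\F_q\subseteq\F$ and $U_n(\F_q)\subseteq G\subseteq\GL_n(\F_q)$, acting on $V=\F^n$, then
\[
 c(G,V)=\sum_{a=1}^{n-1}(q^a-1)\,.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{uniform}, the Hilbert ideals of $P$ are generated in degrees at most some $b'$ independent of $m$. They contain those of $G$, so Lemma~\ref{sylow} gives
\[
 \tau_m(P)\le\tau_m(G)\le\tau_m(P)+([G:P]-1)b'\,.
\]
Hence $c(G,V)=c(P,V)$ by Lemma~\ref{slope}. This is zero if $P=1$. If $P\ne1$ it is positive, since Kohls and Sezer \cite{KS} proved that $\tau_m$ is then unbounded.

For the last assertion we may take $G=U_n(\F_q)$. Choose coordinates $z_{aj}$ on the $j$-th vector so that $G$ adds to $z_{aj}$ linear combinations of the $z_{a'j}$ with $a'<a$. For one vector, the orbit products of the coordinates form a system of parameters of degrees $1,q,\dots,q^{n-1}$. So $c\le\tau_1\le\sum_{a=1}^{n-1}(q^a-1)$.

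For the reverse inequality it suffices to show that every invariant $f$ without constant term lies in the ideal generated by the $z_{aj}^{q^{a-1}}$. This is clear for $n=1$. In general, let $f_0$ be obtained from $f$ by setting all the $z_{1j}$ to zero. Fix $a\ge2$, and let $f(t)$ be the result of substituting $z_{aj}+tz_{1j}$ for $z_{aj}$, for all $j$. Modulo $(z_{11},\dots,z_{1m})^q$, the polynomial $f(t)-f$ has degree less than $q$ in $t$ and vanishes on $\F_q$, so it is zero. For $0<s<q$, its coefficient of $t^sz_{1j}^s$ is the $s$-th Hasse derivative of $f_0$ with respect to $z_{aj}$. Hence $f_0$ is a polynomial in the $z_{aj}^q$ with $a\ge2$. It is invariant under $U_{n-1}(\F_q)$, which acts on these $q$-th powers as it acts on the variables. The claim follows by induction on $n$.
\end{proof}

\end{document}
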